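# Two Local CSCOs Certify the Genuine Multipartite Entanglement of Every Pure State

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the genuine multipartite entanglement of any pure state can be certified by measuring two local complete sets of commuting observables (CSCOs), that is, two product bases chosen for that state. The number $n$ of subsystems and their dimensions are arbitrary, and one local CSCO never suffices. The criterion is an explicit inequality that all biseparable states obey, pure or mixed. It yields a linear witness involving only $n+2$ outcome probabilities. Two local CSCOs also certify the exact entanglement depth of every pure state, and the maximal dimension of genuine multipartite entanglement for all connected qudit graph states and almost all qudit states.

&nbsp;

Incompatibility of observables [1] and entanglement [2, 3] were both recognized in the first decade of quantum mechanics. Zeng, Lei, Pei and Zeng [4] proposed to connect them through two CSCOs, with conditions on the commutators between the two sets serving as a criterion for entanglement. In experiments, the corresponding question is how many measurement settings are needed to prove that all parts of a system are entangled together. Tóth and Gühne [5, 6] showed that two settings suffice for GHZ states, cluster states and the three-qubit W state. Knips et al. [7] gave further examples and asked which other states allow this. Two settings are also known to suffice for bipartite pure states [8, 9], and for the entanglement dimension of qudit GHZ and linear cluster states [10]. For arbitrary pure states there are Bell tests, which use many combinations of settings [11, 12], and verification schemes in which the basis at one site depends on the outcomes at others [13]. In this letter we answer the question of [7] for pure states: two non-adaptive settings suffice for all of them.

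We first fix the meaning of entanglement. A system has $n\ge2$ subsystems, which may be particles or degrees of freedom, with separable Hilbert spaces $H_1,\dots,H_n$. A *cut* divides the subsystems into a nonempty proper subset $P$ and its complement. A state is *biseparable* if it lies in the closed convex hull of the pure states that factorize across some cut. The cut may differ from term to term. All other states are *genuinely multipartite entangled* (GME).

A *local CSCO* is a family $B=(B_1,\dots,B_n)$ in which $B_j$ is a nondegenerate observable on $H_j$ with a complete eigenbasis. Measuring $B$ is one projective setting. Two local CSCOs $B,B'$ thus give just two joint distributions, and combinations such as $(B_1,B'_2,\dots)$ are not measured. They *certify* that $|\psi\rangle$ is GME if no biseparable state reproduces both distributions. The settings are chosen for the target $|\psi\rangle$, but nothing is assumed about the state actually prepared.

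Incompatibility is necessary for such a certificate (compare [14]). Suppose that $[B_j,B'_j]=0$ for some $j$. Dephasing subsystem $j$ in the common eigenbasis makes any state biseparable and changes neither distribution. Hence every row of the commutator matrix
$$C_{jk}=\mathrm i[B_j,B'_k]\tag{1}$$
must be nonzero. Taking $B'=B$ shows that one local CSCO is never enough.

The criterion of [4] imposes this row condition on $B$ and a CSCO $A$ of which $|\psi\rangle$ is an eigenstate. It also requires $\langle\psi|C|\psi\rangle\neq0$. For bounded observables that requirement cannot be met, since $\langle\psi|[B_j,A_k]|\psi\rangle=0$ in every eigenstate of $A_k$. The row condition alone is not sufficient, as $A=(\sigma_x^{(1)},\sigma_x^{(2)})$ and $B=(\sigma_z^{(1)},\sigma_z^{(2)})$ show. We therefore keep the idea of two incompatible CSCOs, take both to be local, and compare their outcome probabilities.

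Let $|0\rangle_j,|1\rangle_j$ be two of the orthonormal eigenvectors of $B_j$. For $S\subseteq\{1,\dots,n\}$, let $|S\rangle$ be the product vector with $1$ on $S$ and $0$ elsewhere. Put $p_S=\langle S|\rho|S\rangle$, and abbreviate $\{j\}$ to $j$ in subscripts. Choose numbers $t_j>0$ and set
$$t_S=\prod_{j\in S}t_j,\qquad |Y\rangle=\bigotimes_{j}\big(|0\rangle_j+t_j|1\rangle_j\big)=\sum_S t_S|S\rangle .\tag{2}$$
Let $B'$ be any local CSCO with $|Y\rangle$ as an eigenvector, and define
$$Q=\langle Y|\rho|Y\rangle,\qquad V=\sum_j t_j^2\,p_j,\qquad R=\sum_{|S|\ge2}t_S\sqrt{p_S}.\tag{3}$$
The quantities $p_\emptyset,V,R$ are obtained from $B$. The quantity $Q$ is a known multiple of one outcome probability of $B'$.

Our criterion is the following.

**Theorem 1.**

*(a) For all such $B$ and $B'$, every biseparable state satisfies*
$$\sqrt Q\ \le\ \sqrt{(n-1)V}+2\sqrt{p_\emptyset}+2R .\tag{4}$$

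*(b) A pure state $|\psi\rangle$ is GME if and only if it violates (4) for some $B$ and $B'$. In that case $B$, $B'$ and a number $\tau>0$ can be chosen so that*
$$W=\Big(n-\frac12\Big)\sum_j t_j^2\,|\{j\}\rangle\langle\{j\}|+32n\,|\emptyset\rangle\langle\emptyset|+\frac{n\tau^2}{8}\,\mathbb 1-|Y\rangle\langle Y|\tag{5}$$
*has nonnegative expectation in every biseparable state, while $\langle\psi|W|\psi\rangle<-n\tau^2/4$. The $t_j$ can be taken arbitrarily small.*

The proof draws on three earlier ideas. The identity (6) below underlies the biseparability criteria of [15, 16]. Slightly displaced measurements have been used to detect optical W states [17]. Finally, Christandl, Gesmundo and Zuiddam [18] proved that every tensor with no rank-one flattening degenerates to the W tensor. The lemma below is a form of their theorem adapted to orthonormal bases, and we prove it directly.

**Proof**

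(a) Inequality (4) involves finitely many matrix elements, so it is enough to treat a finite sum $\rho=\sum_k|\phi^k\rangle\langle\phi^k|$ of unnormalized vectors that factorize across cuts. Let $\phi$ be one of them, factorizing across $P$, and write $\phi_S=\langle S|\phi\rangle$. Then
$$\phi_i\,\phi_j=\phi_\emptyset\,\phi_{\{i,j\}}\qquad(i\in P,\ j\notin P).\tag{6}$$
Put $\alpha=\sum_{i\in P}t_i\phi_i$ and $\beta=\sum_{j\notin P}t_j\phi_j$. Each sum has at most $n-1$ terms. Applying the Cauchy–Schwarz inequality to $|\alpha|^2$ and $|\beta|^2$, and (6) to $\alpha\beta$, gives
$$|\alpha+\beta|^2\le(n-1)\sum_jt_j^2|\phi_j|^2+2|\phi_\emptyset|\sum_{i<j}t_it_j|\phi_{\{i,j\}}| .$$
Introduce the vectors $v_S=(\phi^k_S)_k$, whose norms are $\sqrt{p_S}$. Summing over $k$ and using Cauchy–Schwarz again,
$$\Big\|\sum_jt_jv_j\Big\|^2\le(n-1)V+2\sqrt{p_\emptyset}\,R\le\Big(\sqrt{(n-1)V}+\sqrt{p_\emptyset}+R\Big)^2 .$$
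By the triangle inequality,
$$\sqrt Q=\Big\|\sum_St_Sv_S\Big\|\le\sqrt{p_\emptyset}+\Big\|\sum_jt_jv_j\Big\|+R .$$
These two bounds give (4).

(b) By (a), a state that violates (4) is GME. For the converse, let $z=(z_1,\dots,z_n)$, where $z_k$ is a bra on $H_k$. We use three contractions of $|\psi\rangle$:

- the number $f(z)$, obtained by applying all the $z_k$;
- the vector $g_j(z)\in H_j$, obtained by applying the $z_k$ with $k\ne j$;
- for $j\neq1$, the vector $M_j(z)\in H_1\otimes H_j$, obtained by applying the $z_k$ with $k\ne1,j$.

The second sentence of the following lemma is needed only for Theorem 2.

**Lemma.** *If $|\psi\rangle$ is GME, there are unit bras $z$ with $f(z)=0$ and $g_j(z)\ne0$ for all $j$. If, for each $j\ne1$, the vector $M_j$ has Schmidt rank at least $r$ at some point, then $z$ can also be chosen so that all the $M_j(z)$ have Schmidt rank at least $r$.*

To prove the lemma, assume first that all dimensions are finite. The polynomial $f$ is homogeneous of degree one in each block of variables $z_k$. In any factorization $f=f'f''$, both factors are homogeneous in each block, so each block occurs in exactly one factor. Two nonconstant factors would make $|\psi\rangle$ a product across a cut. Hence $f$ is irreducible, and therefore prime.

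For each $j$ choose a coordinate of $g_j(z)$ that is not identically zero. For the second assertion, also choose for each $j\neq1$ an $r\times r$ minor of $M_j(z)$ that is not identically zero. Each chosen polynomial omits a block of variables, so none is divisible by $f$. Thus $f$ does not divide their product $h$. By Hilbert's Nullstellensatz there is a point with $f(z)=0$ and $h(z)\ne0$. No $z_k$ vanishes there, because $g_j(z)$ is linear in $z_k$ for $j\neq k$. We may therefore normalize the $z_k$.

In infinite dimensions, replace $|\psi\rangle$ by its image under a product of finite-rank local projectors. The hypotheses are finitely many open conditions on $|\psi\rangle$, so they survive a sufficiently large truncation. Find $z$ for the truncated vector and extend each $z_k$ by zero. The value of $f$ is unchanged. The truncated $g_j$ and $M_j$ are local projections of the original ones, so the remaining conclusions carry over. This proves the lemma.

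Now take $z$ from the lemma and set
$$\langle0|_j=z_j,\qquad \gamma_j=\|g_j(z)\|,\qquad |1\rangle_j=g_j(z)/\gamma_j .$$
The vectors $|0\rangle_j$ and $|1\rangle_j$ are orthogonal because $z_jg_j(z)=f(z)=0$. Complete them to an eigenbasis of $B_j$. Then
$$\langle\emptyset|\psi\rangle=0,\qquad\langle\{j\}|\psi\rangle=\gamma_j>0 .\tag{7}$$
Choose
$$\Gamma=\sum_j\gamma_j^{-2}\ge1,\qquad 0<\tau\le\frac1{16\Gamma},\qquad t_j=\frac{\tau}{\gamma_j}.\tag{8}$$
Then $u=\sum_jt_j^2\le\tau/16<1$. In every state, Cauchy–Schwarz gives
$$R^2\le\sum_{|S|\ge2}t_S^2\le\sum_{k\ge2}\frac{u^k}{k!}\le u^2,\qquad\text{so}\qquad R\le\frac{\tau}{16}.\tag{9}$$
In the state $|\psi\rangle$ we have $p_\emptyset=0$, $V=n\tau^2$ and
$$\sqrt Q\ge n\tau-R\ge\Big(n-\frac1{16}\Big)\tau .$$
Since $n(n-1)<(n-\frac12)^2$, the right side of (4) is less than $(n-\frac38)\tau$. So (4) is violated.

It remains to check (5). For a biseparable state, (4) and (9) bound $\sqrt Q$ by the sum of the three terms $\sqrt{(n-1)V}$, $2\sqrt{p_\emptyset}$ and $\tau/8$. Apply $(\sum a_i)^2\le(\sum\lambda_i)(\sum a_i^2/\lambda_i)$ with $\lambda=(n-\frac12,\frac18,\frac18)$, whose sum is less than $n$. The result is
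$$Q\le\Big(n-\frac12\Big)V+32n\,p_\emptyset+\frac{n\tau^2}8 ,$$
which says that $\operatorname{tr}W\rho\ge0$. On the other hand,
$$\langle\psi|W|\psi\rangle\le\tau^2\Big[n\Big(n-\frac12\Big)+\frac n8-\Big(n-\frac1{16}\Big)^2\Big]<-\frac{n\tau^2}4 .\qquad\blacksquare$$

The certificate is stable. Since $\|W\|\le33n$, the same witness detects every $\rho$ with $\big\|\rho-|\psi\rangle\langle\psi|\big\|_1\le\tau^2/132$.

We next extend the criterion to states that are not GME and to higher Schmidt ranks. Call a GME pure state *$r$-localizable* if it has a subsystem, called the hub, with the following property. For each other subsystem $j$, projecting the remaining subsystems onto a suitable product vector leaves the hub and $j$ with Schmidt rank at least $r$. The product vector may depend on $j$. By (7), every GME pure state is $2$-localizable, a fact that goes back to Popescu and Rohrlich [19].

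Any entangled pure state can be written as $|\psi\rangle=|\psi_1\rangle\otimes\dots\otimes|\psi_m\rangle$, where each factor is either GME or a state of one subsystem. For each GME factor choose $r_k\ge2$ such that $|\psi_k\rangle$ is $r_k$-localizable. For a cut $P$, let $r(P)$ be the product of the $r_k$ over the factors that $P$ splits.

**Theorem 2.** *There are local CSCOs $B,B'$ and a bounded operator $W=F(B)-|Y\rangle\langle Y|$, with $F$ a real function and $|Y\rangle$ an eigenvector of $B'$, such that*

*(a) $\langle\phi|W|\phi\rangle\ge0$ whenever $|\phi\rangle$ has Schmidt rank less than $r(P)$ across at least one cut $P$;*

*(b) $\langle\psi|W|\psi\rangle<0$.*

The choice $r_k=2$ is always available. It excludes every mixture of vectors that each factorize across some cut across which $|\psi\rangle$ does not. In particular, two local CSCOs certify the exact entanglement depth of any pure state, which is the size of its largest factor. For $m=1$, the theorem certifies a *GME-dimension* [10] of at least $r_1$. This means that the data exclude all mixtures of vectors that each have Schmidt rank below $r_1$ across some cut.

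**Proof**

*Step 1: one GME factor.* Suppose first that $m=1$. Write $r=r_1$, label the hub $1$, and take $z$ from the lemma. Put $\langle0|_j=z_j$. Regard $M_j=M_j(z)$ as a linear map from bras on $H_1$ to $H_j$, so that
$$M_jz_1=g_j\neq0,\qquad z_j(M_j\xi)=\xi(g_1).$$
The hyperplane $E=\{\xi:\xi(g_1)=0\}$ contains $z_1$. Its image under $M_j$ is orthogonal to $|0\rangle_j$ and has dimension at least $r-1$.

Choose $\xi_0=z_1,\xi_1,\dots,\xi_{r-2}$ in $E$ so that their images under each $M_j$ are linearly independent. This can be done one vector at a time, since each step has to avoid only finitely many proper subspaces of $E$. By Gram–Schmidt we may take the $\xi_a$ orthonormal. Put $\langle a|_1=\xi_a$ for $a\le r-2$, and $|r-1\rangle_1=g_1/\|g_1\|$. For $j\ne1$, let $|1\rangle_j,\dots,|r-1\rangle_j$ be the Gram–Schmidt orthonormalization of $M_j\xi_0,\dots,M_j\xi_{r-2}$. Complete these vectors to eigenbases of $B$.

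Let $X=\{0,\dots,r-1\}^n$ and $\psi(x)=\langle x|\psi\rangle$. Write $[a,b]_j$ for the string with $a$ at the hub, $b$ at $j$ and $0$ elsewhere. By construction, for $a\le r-2$,
$$\psi([a,a+1]_j)>0,\qquad \psi([a,b]_j)=0\quad\text{if } b=0\text{ or }b>a+1 .\tag{10}$$
Also $\psi(r-1,0,\dots,0)>0$. Let $\Omega$ consist of this last string and all the strings $[a,a+1]_j$.

Put $L=2r$ and give each string the weight $w(x)=\sum_jw_j(x_j)$, where
$$\begin{aligned}&w_1(a)=a\quad(a\le r-2),&&w_1(r-1)=L,\\ &w_j(0)=0,&&w_j(b)=L+1-b\quad(j\neq1,\ b\ge1).\end{aligned}\tag{11}$$
We claim two properties.

(i) If $x\in X$ and $\psi(x)\ne0$, then $w(x)\ge L$, with equality exactly for $x\in\Omega$. On $\Omega$ the amplitudes are positive.

(ii) For every cut $P$, the coefficient matrix of $\psi$ across $P$ has a lower triangular submatrix of size $r(P)$, indexed by strings of $X$, whose diagonal positions lie in $\Omega$.

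For (i), count the nonzero entries of $x$ outside the hub. If there are at least two, then $w(x)\ge2(r+2)>L$. If there are none, then $x=(r-1,0,\dots,0)$, which has weight $L$. Otherwise $x=[a,b]_j$ with $b\ge1$. Its weight exceeds $L$ when $a=r-1$, and equals $L+a+1-b$ when $a\le r-2$. Now (10) gives the claim.

For (ii), the cut separates the hub from some $j$. Order the rows of $\big(\psi([a,b]_j)\big)_{a,b}$ as $0,\dots,r-1$ and the columns as $1,\dots,r-1,0$. By (10) this matrix has the required form. If the hub lies on the column side of the cut, transpose it and reverse both orders.

(For $n=3$, the part of $\psi$ on $\Omega$ is equivalent to a tensor familiar from degenerations of algebras; compare [20].)

*Step 2: several factors.* Apply Step 1 to each GME factor. For a factor on one subsystem, use the single level $|0\rangle=|\psi_k\rangle$, with weight $0$ and $\Omega=\{0\}$. Take the Cartesian products of the sets $X$ and of the sets $\Omega$, and add the weights and the values of $L$. Property (i) is preserved. For (ii), fix a string of $\Omega$ in each factor that $P$ does not split, and take the Kronecker product of the triangular matrices of the other factors.

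*Step 3: the witness.* Let $\Pi$ project onto the span of the $|x\rangle$ with $x\in X$. Let $\Pi_0$ project onto the span of those with $\psi(x)=0$. Let $\mathcal C$ be the set of unit vectors in the range of $\Pi$ that have Schmidt rank below $r(P)$ across some cut $P$. This set is compact. A triangular matrix with nonzero diagonal is invertible, so (ii) gives
$$\phi\in\mathcal C,\quad \Pi_0\phi=0\quad\Longrightarrow\quad\phi(x)=0\ \text{ for some }x\in\Omega .\tag{12}$$
Put $s=\sum_{x\in\Omega}\psi(x)$ and $\mu=\min_{x\in\Omega}\psi(x)$, and define
$$|\omega\rangle=\sum_{x\in\Omega}|x\rangle,\qquad D=(s-\mu)\sum_{x\in\Omega}\frac{|x\rangle\langle x|}{\psi(x)}+\frac{s\mu}2\,\Pi .$$
For $\phi$ as in (12), Cauchy–Schwarz over the other points of $\Omega$ gives
$$|\langle\omega|\phi\rangle|^2\le(s-\mu)\sum_{x\in\Omega}\frac{|\phi(x)|^2}{\psi(x)} .$$
So the expectation of $D-|\omega\rangle\langle\omega|$ in such a $\phi$ is at least $s\mu/2$. Its expectation in $\psi$ is at most $(s-\mu)s+s\mu/2-s^2=-s\mu/2$.

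We now replace $|\omega\rangle$ by the product vector
$$|Y\rangle=t^{-L}\bigotimes_j\sum_a t^{w_j(a)}|a\rangle_j=\sum_{x\in X}t^{w(x)-L}|x\rangle .\tag{13}$$
By (i), $(\mathbb 1-\Pi_0)|Y\rangle\to|\omega\rangle$ as $t\to0$. Hence, for a small fixed $t>0$, the operator $W_0=D-|Y\rangle\langle Y|$ has negative expectation in $\psi$ and positive expectation in every $\phi\in\mathcal C$ with $\Pi_0\phi=0$.

The set of $\phi\in\mathcal C$ with $\langle\phi|W_0|\phi\rangle\le0$ is compact, and $\Pi_0\phi\neq0$ on it. Thus $\|\Pi_0\phi\|$ is bounded away from zero there. For large $\kappa$, the operator
$$W=D+\kappa\Pi_0-|Y\rangle\langle Y|$$
is therefore nonnegative on all of $\mathcal C$. Its expectation in $\psi$ is unchanged, which proves (b). Finally, $W=\Pi W\Pi$, and $\Pi$ is a product of local projectors, so it cannot raise any Schmidt rank. This proves (a). $\blacksquare$

The following examples show how the criteria apply and where they stop.

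**1. GHZ states.**

For $(|{\uparrow}\rangle^{\otimes n}+|{\downarrow}\rangle^{\otimes n})/\sqrt2$, take $|0\rangle$ and $|1\rangle$ to be $(|{\uparrow}\rangle\pm e^{\mathrm i\pi/n}|{\downarrow}\rangle)/\sqrt2$ at every site. The amplitude $\langle S|\psi\rangle$ equals $2^{(1-n)/2}$ for odd $|S|$ and vanishes for even $|S|$. With $t_j=t$, inequality (4) is violated exactly when
$$\big(n-\sqrt{n(n-1)}\big)\,t>\sum_{k\ge3,\ k\text{ odd}}\binom nk t^k .$$
For three qubits this reads $t^2<3-\sqrt6$. The general choice (8) can thus be much more conservative than necessary.

**2. Symmetric states of $n$ spin-1/2 particles.**

Let $|\psi\rangle$ be any entangled state of total spin $n/2$. Choose $\langle0|$ to be a root of the binary form $f(\zeta,\dots,\zeta)$, and use the same basis at every site. Let $k$ be the smallest $|S|$ with $\langle S|\psi\rangle\ne0$. Then $k>0$ by the choice of root, and $k<n$ because the state is entangled. After a change of global phase, property (i) holds with $w=|S|$, $L=k$ and $\Omega=\{S:|S|=k\}$.

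Property (12) also holds, with $\mathcal C$ the set of unit vectors that factorize across some cut. Indeed, the lowest-weight part of a product across $P$ is the product of the lowest-weight parts, so it has a fixed number of 1's in $P$. That number is not constant on $\Omega$.

Step 3 now gives a witness in which $D$ and $\Pi_0$ depend only on $|S|$, and $|Y\rangle\propto(|0\rangle+t|1\rangle)^{\otimes n}$. So the distributions of *two components of the total spin* certify GME for every entangled symmetric pure state. No spin is addressed individually, and the prepared state is not assumed symmetric.

**3. Graph states.**

The $d$-level graph state of a connected graph has amplitudes proportional to $\exp\big(\frac{2\pi\mathrm i}{d}\sum_{\text{edges }ij}x_ix_j\big)$. Fix any hub, and join it to $j$ by a shortest path. Project the vertices off the path onto $|0\rangle$, and the interior vertices of the path onto the uniform superposition. A shortest path has no chords, so the remaining coefficient matrix is proportional to a power of the Fourier matrix. It has rank $d$.

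Theorem 2 therefore certifies the maximal GME-dimension $d$ with two settings for every connected graph. The usual stabilizer witnesses use one setting for each colour of the graph [6, 21], and the two-setting dimension witnesses of [10] cover GHZ and linear cluster states. Our bases are in general not Pauli bases.

**4. Random states.**

For a fixed $z$ with nonzero components, each $\det M_j(z)$ is a nonzero polynomial in $\psi\in(\mathbb C^d)^{\otimes n}$. Almost every state is therefore $d$-localizable, and two local CSCOs certify its GME-dimension $d$.

For qubits, the tolerance to white noise is typically at least inverse polynomial in $n$. *Let $|\psi\rangle$ be Haar random and $0<\delta<1$. With probability at least $1-\delta$, there are $B,B'$ for which $(1-\eta)|\psi\rangle\langle\psi|+\eta\,\mathbb 1/2^n$ violates (4) for all*
$$0\le\eta\le5\times10^{-8}\,\delta^3n^{-4}.\tag{14}$$

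To see this, write $\psi=G/\|G\|$, where $G$ has independent standard complex Gaussian entries. Keep the standard basis on qubits $2,\dots,n$, and rotate qubit $1$ so that $\langle\emptyset|G\rangle=0$. The rotation depends on only two entries of $G$. The other entries therefore remain independent standard Gaussians, independent of those two. Put $\gamma_S=|\langle S|G\rangle|$ and choose phases so that $\langle\{j\}|G\rangle=\gamma_j$. Then $\mathbb E\gamma_j^{-1}\le\sqrt\pi<2$, and $\mathbb E\gamma_S\le1$ for $|S|\ge2$.

Set
$$\tau=\frac{\delta}{144n^2},\qquad t_j=\frac\tau{\gamma_j},\qquad T=\sum_jt_j,\qquad R_0=\sum_{|S|\ge2}t_S\gamma_S .$$
Independence gives $\mathbb ET\le2n\tau$ and $\mathbb ER_0\le(2n\tau)^2$. By three uses of Markov's inequality, with probability at least $1-\delta$,
$$T\le\frac1{24n},\qquad R_0\le\frac\tau{12},\qquad\|G\|^2\le\frac{3\cdot2^n}\delta .$$
The noisy state is then proportional to $|G\rangle\langle G|+\nu^2\mathbb 1$ with $\nu^2\le6\eta/\delta$. Inequality (4) is homogeneous, so we may evaluate it on this operator. We find $\sqrt{p_\emptyset}=\nu$ and
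$$\sqrt Q\ge n\tau-R_0,\qquad\sqrt{(n-1)V}\le\Big(n-\frac12\Big)\tau+\sqrt n\,\nu T,\qquad R\le R_0+\nu T^2 .$$
The left side of (4) minus the right side is thus at least $\tau/4-3\nu$. This is positive under (14).

The probabilities involved are of order $2^{-n}$. The result minimizes the number of settings and does not imply that few copies suffice.

**5. Mixed states and fixed settings.**

Two elementary examples show that the hypotheses are needed. First, the target must be pure. The Werner state $\frac14(\mathbb 1-v\sum_{k=1}^3\sigma_k\otimes\sigma_k)$ is entangled for $v>1/3$ [22]. Given $B$ and $B'$, choose axes so that both measurement directions of the first qubit lie in the 1–2 plane. Omitting the term $k=3$ then changes neither distribution. The resulting operator is the average of $\frac14(\mathbb 1-2v\,\sigma_k\otimes\sigma_k)$ over $k=1,2$, so it is a separable state for $v\le1/2$.

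Second, the settings must depend on the target. Given $B$ and $B'$, choose unit product vectors $|a\rangle,|b\rangle$ that are nonparallel at every site. Let their first factors be distinct eigenvectors of $B_1$, and their second factors distinct eigenvectors of $B'_2$. Then $(|a\rangle+|b\rangle)/\sqrt2$ is GME, but it has the same two distributions as the equal mixture of $|a\rangle$ and $|b\rangle$.

In summary, the least number of local CSCOs that certifies genuine multipartite entanglement is exactly two for every GME pure state. The two sets must be incompatible at every subsystem, but their eigenbases may be arbitrarily close. Two sets also certify the entanglement depth of every pure state, and GME-dimension at least $r$ for every $r$-localizable state. We have not settled whether they always certify the exact GME-dimension. For instance, the antisymmetric state of three qutrits has Schmidt rank three across every cut but is only $2$-localizable, so Theorem 2 does not give its full dimension.

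**References**

[1] W. Heisenberg, Z. Phys. **43**, 172 (1927).

[2] A. Einstein, B. Podolsky and N. Rosen, Phys. Rev. **47**, 777 (1935).

[3] E. Schrödinger, Proc. Cambridge Philos. Soc. **31**, 555 (1935).

[4] J. Y. Zeng, Y. A. Lei, S. Y. Pei and X. C. Zeng, *CSCO Criterion for Entanglement and Heisenberg Uncertainty Principle*, arXiv preprint (June 2013).

[5] G. Tóth and O. Gühne, Phys. Rev. Lett. **94**, 060501 (2005).

[6] G. Tóth and O. Gühne, Phys. Rev. A **72**, 022340 (2005).

[7] L. Knips, C. Schwemmer, N. Klein, M. Wieśniak and H. Weinfurter, *Multipartite entanglement detection with minimal effort*, arXiv:1412.5881.

[8] J. Bavaresco et al., Nature Physics **14**, 1032 (2018).

[9] Y. Li, H. Zhang, Z. Li and H. Zhu, *Minimum number of experimental settings required to verify bipartite pure states and unitaries*, arXiv:2112.13638.

[10] G. Cobucci and A. Tavakoli, *Detecting the dimensionality of genuine multi-particle entanglement*, arXiv:2402.06234.

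[11] M. Zwerger, W. Dür, J.-D. Bancal and P. Sekatski, *Device-independent detection of genuine multipartite entanglement for all pure states*, arXiv:1809.02381.

[12] X. Li, O. Scholin and Y. Zhang, *Equivalence of genuine multipartite entanglement and nonlocality for pure states*, arXiv:2612.27125.

[13] Y. Li and H. Zhu, *Universal and efficient quantum state verification via Schmidt decomposition and mutually unbiased bases*, arXiv:2506.19809.

[14] H. Zhu and M. Hayashi, *General framework for verifying pure quantum states in the adversarial scenario*, arXiv:1909.01943.

[15] O. Gühne and M. Seevinck, New J. Phys. **12**, 053002 (2010).

[16] M. Huber, F. Mintert, A. Gabriel and B. C. Hiesmayr, Phys. Rev. Lett. **104**, 210501 (2010).

[17] F. Monteiro et al., Phys. Rev. Lett. **114**, 170504 (2015).

[18] M. Christandl, F. Gesmundo and J. Zuiddam, *A gap in the subrank of tensors*, arXiv:2212.01668, Theorem 1.9.

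[19] S. Popescu and D. Rohrlich, Phys. Lett. A **166**, 293 (1992).

[20] M. Bläser and V. Lysikov, *On degeneration of tensors and algebras*, Proc. MFCS (2016).

[21] Y. Zhou, Q. Zhao, X. Yuan and X. Ma, npj Quantum Information **5**, 83 (2019).

[22] R. F. Werner, Phys. Rev. A **40**, 4277 (1989).
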